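# Early stopping for truncated SVD: the constant e/(e−1) and the optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard, Hoffmann and Reiß proved that, for singular values of order $i^{-p}$ in dimension $D$, residual-based early stopping attains the oracle risk up to a constant factor and a remainder of order $\delta^2D^{p+1/2}$. We construct a stopping rule for the same filtration and prove an oracle inequality for every spectrum. For regular spectra, including power laws and exponential decay, the leading constant is $e/(e-1)\approx1.582$. This is the best universal constant, and it lies below the factor 2 of the balanced oracle. The remainder depends on the oracle index, and we prove a matching lower bound, logarithm included. As a consequence, the worst-case ratio to the oracle risk drops from order $D^{p+1/2}$ to the optimal order $D^{(2p+1)/(4p+4)}$. The same theorem sharpens Stankewitz's oracle inequality for smoothed residuals.

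## 1. Setting and previous results

We observe
$$Y_i=\lambda_i\mu_i+\delta\varepsilon_i,\qquad i=1,\dots,D,$$
where $\lambda_1\ge\dots\ge\lambda_D>0$, the noise level $\delta>0$ is known, and the $\varepsilon_i$ are independent standard Gaussians. The truncated SVD estimator is $\hat\mu^{(m)}_i=\mathbf 1(i\le m)Y_i/\lambda_i$.

Put $y_i=Y_i/\delta$ and $\theta_i=\lambda_i\mu_i/\delta$. For weights $0<w_1\le\dots\le w_D$ define
$$B_m=\sum_{i>m}w_i\theta_i^2,\qquad S_m=\sum_{i\le m}w_i\varepsilon_i^2,\qquad V_m=\sum_{i\le m}w_i .$$
For $w_i=\delta^2\lambda_i^{-2}$ we have $B_m+S_m=\|\hat\mu^{(m)}-\mu\|^2$. We use these weights whenever a spectrum is specified. For $w_i=\delta^2$ we obtain the prediction loss. The risk of a data-driven index $\tau$ and the oracle risk are
$$\mathcal R(\theta,\tau)=\mathbb E_\theta(B_\tau+S_\tau),\qquad r^*(\theta)=\min_{0\le m\le D}(B_m+V_m).$$

Fix $1=\gamma_1\ge\dots\ge\gamma_D>0$ and put $\sigma^2=\sum_i\gamma_i^2$. Let $\mathcal G_m$ be generated by $y_1,\dots,y_m$, the residual $\sum_{i>m}\gamma_iy_i^2$, and an independent variable $U$ that is uniform on $(0,1)$. A *stopping rule* is a $(\mathcal G_m)$-stopping time with values in $\{0,\dots,D\}$. The *plain residual* $\gamma_i\equiv1$ gives the residual filtration of [1]. The choice $\gamma_i=(\lambda_i/\lambda_1)^{2\alpha}$ gives the smoothed residuals of [3]. The external randomisation $U$ can be removed (Remark 8).

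We write (PSD) for the condition $C_A^{-1}i^{-p}\le\lambda_i\le C_Ai^{-p}$, where $p\ge0$. Throughout,
$$q=2p+1,\qquad c=\frac e{e-1}.$$

**Previous results.** Blanchard, Hoffmann and Reiß study the discrepancy principle
$$\tau_{\rm DP}=\min\Big\{m:\sum_{i>m}y_i^2\le\kappa\Big\},\qquad \kappa=D+O(\sqrt D).$$
Under (PSD), their main result [1, Theorem 3.8] is equivalent to
$$\mathcal R(\theta,\tau_{\rm DP})\le C\big(r^*(\theta)+\delta^2D^{p+1/2}\big).\tag{1}$$
They also show that adaptation up to a constant factor is impossible when the oracle index is $o(\sqrt D)$. For exponentially decaying spectra their bound loses a factor exponential in $\sqrt D$.

For smoothed residuals with $\alpha p<1/2$, Stankewitz [3, Theorem 2.2] gives a rule $\tau_\alpha$ that satisfies, under (PSD),
$$\mathcal R(\theta,\tau_\alpha)\le C\big(r^*(\theta)+\delta^2\sigma^{q/(1-2\alpha p)}\big).\tag{2}$$

To my knowledge, (1) and (2) are the best known strong-norm oracle inequalities for sequential truncated SVD; see also the survey [6]. The papers [2, 4] treat other iterative methods. In [1–4] the benchmark is a *balanced oracle*, which equates squared bias and variance and guarantees only a factor 2. The two-step procedure of [1] and Jahn's rule [5] inspect coefficients beyond the selected index, so they are not stopping rules.

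## 2. New results

Put $a_i=w_i/\gamma_i$, a nondecreasing sequence, and define
$$W_m=a_m\max_{1\le k\le m}\frac{V_k}{a_k}.$$
Set $W_0=0$, $a_0=a_1$ and $w_0=w_1$. Then $W_m\ge V_m$, and both $W_m$ and $W_m/a_m$ are nondecreasing. Call the weights *regular* if $V_m/a_m$ is nondecreasing, so that $W_m=V_m$.

For the plain residual we always have $W_m\le mw_m$. In that case the weights are regular whenever $w_{i+1}/w_i$ is nonincreasing, because each term of $V_m/w_m=\sum_{0\le k<m}w_{m-k}/w_m$ is then nondecreasing in $m$. This covers $\lambda_i=i^{-p}$, $\lambda_i=e^{-\rho i}$, and the prediction loss for every operator.

### Upper bounds

**Theorem 1.** Let $D$, $(w_i)$ and $(\gamma_i)$ be arbitrary as above. For $\Lambda>0$ and $\eta\in(0,1]$ put
$$\ell_m=\log_+(W_m/\Lambda),\qquad h(x)=\min(\sqrt x/\sigma,\ \eta),\qquad \psi(x)=\sigma\sqrt x+x/\eta .$$
The stopping rule $\tau$ of Section 3 satisfies, for every $\theta\in\mathbb R^D$,
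$$\mathcal R(\theta,\tau)\le\min_{0\le m\le D}\Big\{c\,(B_m+W_m)+16\,h(\ell_m)W_m+408\,a_m\psi(\ell_m)\Big\}+27\Lambda.\tag{3}$$
In particular, for the plain residual and $\eta=1$,
$$\mathcal R(\theta,\tau)\le\min_{0\le m\le D}\Big\{\frac e{e-1}(B_m+W_m)+424\,w_m\big(\sqrt{D\ell_m}+\ell_m\big)\Big\}+27\Lambda.\tag{4}$$

The parameter $\Lambda$ sets the risk that we accept at the zero signal.

**Corollary 2.** Each bound below is attained with a suitable choice of $\Lambda$ and $\eta$. The constants $C$ and $C_\epsilon$ do not depend on $D$, $\delta$ or $\theta$.

**(a)** Assume (PSD), and let $\gamma_i=(\lambda_i/\lambda_1)^{2\alpha}$ with $\alpha\ge0$ and $\alpha p<1/2$. For every $\epsilon\in(0,1)$,
$$\mathcal R(\theta,\tau)\le(c+\epsilon)\min_m(B_m+W_m)+C_\epsilon\,\delta^2\sigma^{q/(1-2\alpha p)},$$
and $W_m\le CV_m$. If the $\lambda_i$ come from a fixed sequence for which $i^p\lambda_i$ has a positive limit, the minimum can be replaced by $r^*(\theta)$.

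**(b)** Under (PSD), with the plain residual,
$$\mathcal R(\theta,\tau)\le\min_{m\ge1}\Big\{c\,(B_m+W_m)+C\delta^2m^{2p}\sqrt{D\log m}\Big\}+C\delta^2 .$$

**(c)** Under (PSD), with the plain residual,
$$\mathcal R(\theta,\tau)\le C\,D^{(2p+1)/(4p+4)}\big(r^*(\theta)+\delta^2\big).$$
No stopping rule achieves a factor of smaller order in $D$.

**(d)** For $\lambda_i=e^{-\rho i}$ with $\rho>0$, and the plain residual,
$$\mathcal R(\theta,\tau)\le\min_m\big\{cB_m+C\sqrt{Dm}\,V_m\big\}+C\delta^2.$$

Part (a) implies both (1) and (2), and for power laws it reduces their leading constants to $c+\epsilon$. For $p>0$, the remainder in (b) is polynomially smaller than that in (1) whenever the oracle index is at most $D^{1/2-\epsilon}$. In (c) the exponent is below $1/2$ for every $p$. In (d) the loss relative to the oracle is polynomial in $D$.

### Lower bounds

All lower bounds concern the plain residual.

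**Theorem 3 (the remainder).** Let the weights be arbitrary, and let $\tau$ be any stopping rule with $\mathcal R(0,\tau)\le\Lambda$. For every $m$ with $\ell:=\log(V_m/\Lambda)\ge15$ there is a signal $\theta$, supported on coordinate $m$, such that
$$\mathcal R(\theta,\tau)\ge\frac{w_m}{24}\Big(\sqrt{(D-m+1)\ell}+\ell\Big).$$

To compare this with (4), take regular weights and $m\le D/2$ with $V_m\ge e^{15}\Lambda$. On the subspace $\{\theta:B_m=0\}$ the unrestricted minimax risk is $V_m$. So every rule with $\mathcal R(0,\tau)\le\Lambda$ has worst-case risk on this subspace at least an absolute constant times
$$V_m+w_m\big(\sqrt{D\ell_m}+\ell_m\big).$$
Our rule with parameter $\Lambda/27$ satisfies the constraint and attains this order for all such $m$ at once.

Call $c'$ an *attainable leading constant* if there are stopping rules $\tau_D$ with $\mathcal R(\theta,\tau_D)\le c'r^*(\theta)+o(V_D)$, uniformly in $\theta$, as $D\to\infty$. Under (PSD) this allows a much larger remainder than (1) or (4).

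**Theorem 4 (the constant).** Let $c'$ be an attainable leading constant.

**(a)** For constant weights, $c'\ge e/(e-1)$.

**(b)** For $\lambda_i=\min(i,\lceil\epsilon D\rceil)^{-p}$ with $0<\epsilon<1/3$, we have $c'\ge\big(1-\frac1{e(1+3\epsilon)}\big)^{-1}$.

**(c)** For $\lambda_i=i^{-p}$ with any $p\ge0$, we have $c'>6/5$.

**(d)** If $\lambda_i=1$ for $i\le D/2$ and $\lambda_i=1/\rho\le1$ otherwise, then $c'\ge\rho/2$.

In cases (a)–(c) the weights are regular, and $e/(e-1)$ is attainable by Corollary 2(b). Thus $e/(e-1)$ is the exact constant for prediction loss, for every operator. By (b), for each $p$ it is also the smallest constant that is valid for all regular spectra satisfying (PSD) with that $p$. By (d), $W_m$ cannot be replaced by $V_m$ in (4) for general spectra.

The gains over (1) require a different rule:

**Proposition 5.** For any weights and large $D$, $\mathcal R(0,\tau_{\rm DP})\gtrsim V_{\lfloor\sqrt D\rfloor}$. For $\lambda_i=i^{-p}$, any leading constant attained by $\tau_{\rm DP}$ is at least $2p+2$.

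**What remains open.** For a single power law $\lambda_i=i^{-p}$ with $p>0$, I show only that the best leading constant lies in $(6/5,\ e/(e-1)]$. The numerical constants in the rule and in the remainder are not optimised.

## 3. The stopping rule

The rule is motivated by the ski rental problem. Including a coordinate costs the "rent" $w_i$, and stopping at $m$ costs the "price" $B_m$. The ratio $e/(e-1)$ for randomised ski rental is due to Karlin, Manasse, McGeoch and Owicki [7]. Chawla et al. [8] extended it to decreasing prices that are revealed online. The idea of buying as fast as a budget permits appears, for instance, in [9].

In our problem the price is not revealed. Even without noise, the residual gives only a lower bound on $B_m$. That bound need not be monotone and can be far too small. Lemma 6 deals with this difficulty, and Section 5 deals with the noise.

Put
$$b_k=\sum_{i>k}\gamma_i\theta_i^2,\qquad \hat b_k=\sum_{i>k}\gamma_i(y_i^2-1),\qquad m_0=\max\{m:W_m\le e\Lambda\},\qquad x_i=4\ell_i .$$
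Note that $x_i>4$ for $i>m_0$. Define nonincreasing lower confidence bounds for $b_k$ by $\beta_D=0$ and
$$\beta_k=\min_{m_0\le j\le k}\Big(\frac{\hat b_j}{1+2h(x_{j+1})}-15\,\psi(x_{j+1})\Big)_+,\qquad m_0\le k<D.\tag{5}$$

Next we define a nondecreasing sequence $f_i\in[0,1]$. It will be the conditional probability of discarding coordinate $i$. Set $f_i=0$ for $0\le i\le m_0$, and write
$$u_i=1-f_i,\qquad z_i=\beta_{i-1}-\beta_i,\qquad \Gamma_m=\sum_{1\le i\le m}w_iu_i+\sum_{m_0<i\le m}a_if_iz_i .$$
For $i=m_0+1,\dots,D$ proceed as follows.

- If $\beta_{i-1}=0$, set $f_i=1$.
- Otherwise let $f_i$ be the largest $f\in[f_{i-1},1]$ satisfying
$$\Gamma_{i-1}+w_i(1-f)+a_if\beta_{i-1}\le cV_i.\tag{6}$$
If there is no such $f$, set $f_i=f_{i-1}$.

Finally, set $f_{D+1}=1$ and
$$\tau=\min\{m\ge m_0:f_{m+1}\ge U\}.$$

Since $f_{m+1}$ is $\mathcal G_m$-measurable, $\tau$ is a stopping rule, and $\mathbb P(\tau<i\mid y)=f_i$. Each step takes $O(1)$ arithmetic operations. Of the spectrum, the decision at step $m$ uses only $\lambda_1,\dots,\lambda_{m+1}$ and the sums $\sum\gamma_i$ and $\sum\gamma_i^2$. For the plain residual both sums equal $D$.

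## 4. A deterministic lemma

For $m_0\le s\le D$ put
$$K_s=\Gamma_s+a_sf_s\beta_s,\qquad H_s=\Gamma_s+\sum_{i>s}w_iu_i,\qquad P_s=\sum_{i>s}a_iz_i .$$
For $s>m_0$, the quantity $K_s$ equals the left side of (6) at $i=s$ and $f=f_s$. Also, $H_s$ is nondecreasing in $s$.

**Lemma 6.** For any sequence $\beta_{m_0}\ge\dots\ge\beta_D=0$ and any $s\ge m_0$,
$$K_s\le cW_s,\qquad H_s\le cW_s+(c-1)P_s .$$

**Proof.** *Step 1.* Put $J_s=K_s-u_sV_s$. Since $(u_i)$ is nonincreasing, $\Gamma_s\ge u_sV_s$, and so $J_s\ge a_sf_s\beta_s$. We prove by induction that
$$J_s\le(c-u_s)W_s.\tag{7}$$
We have $J_{m_0}=0$. For $s>m_0$, at least one of the following cases occurs.

- $K_s\le cV_s$. Then (7) follows from $V_s\le W_s$.
- $\beta_{s-1}=0$. Then $u_s=0$ and $J_s=K_s=K_{s-1}\le cW_{s-1}\le cW_s$.
- $f_s=f_{s-1}$. Then
$$J_s=J_{s-1}+(a_s-a_{s-1})f_{s-1}\beta_{s-1}\le\frac{a_s}{a_{s-1}}J_{s-1}\le(c-u_s)W_s,$$
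because $W_m/a_m$ is nondecreasing.

This proves (7), which implies $K_s\le cW_s$.

*Step 2.* If $P_s=0$, then $\beta_s=0$ and $u_i=0$ for $i>s$. Hence $H_s=\Gamma_s\le cW_s$. Now assume $P_s>0$.

Let $H$ be the continuous function on $[V_s,\infty)$ with $H(V_s)=\Gamma_s$, with slope $u_i$ on $(V_{i-1},V_i)$ for $i>s$, and with slope $0$ beyond $V_D$. Then $H(\infty)=H_s$. Put
$$Z(v)=\frac{cv-H(v)}{P_s}.$$
This function is strictly increasing. By (7),
$$H(W_s)\le\Gamma_s+u_s(W_s-V_s)\le cW_s,$$
so $Z(W_s)\ge0$.

Let $i>s$ and $u_i>0$. By the choice of $f_i$, inequality (6) at $f=f_i$ either fails or is an equality. Therefore
$$cV_i\le K_i=H(V_i)+\sum_{s<k\le i}a_kf_kz_k+a_if_i\beta_i\le H(V_i)+f_iP_s .$$
The last step uses $f_k\le f_i$ for $k\le i$ and $a_i\beta_i\le\sum_{k>i}a_kz_k$. It follows that $Z(v)\le Z(V_i)\le1-u_i$ on $(V_{i-1},V_i)$.

Hence $H'\le(1-Z)_+$ almost everywhere. Since $P_sZ'=c-H'$, for almost every $v\ge W_s$ we have
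$$H'=P_sZ'\,\frac{H'}{c-H'}\le P_sZ'\,\frac{(1-Z)_+}{c-1+Z}.$$
Integrating, and using $c/(c-1)=e$, we get
$$H_s-H(W_s)\le P_s\int_0^1\frac{1-z}{c-1+z}\,dz=P_s\Big(c\log\frac c{c-1}-1\Big)=(c-1)P_s.\qquad\square$$

## 5. Proofs of the upper bounds

For $g>0$ define the nonnegative random variables
$$Q_\pm(g)=\max_{0\le k\le D}\big\{\pm(\hat b_k-b_k)-2gb_k\big\},\qquad G=\max_{0\le k\le D}\Big|\sum_{i>k}\gamma_i(\varepsilon_i^2-1)\Big| .$$
The next lemma is a maximal form of the standard chi-square bound [10].

**Lemma 7.** For $x>0$ and $v=g\sigma^2+x(2+1/g)$,
$$\mathbb P(Q_\pm(g)>v)\le e^{-x},\qquad \mathbb P(G>v)\le2e^{-x}.$$
Moreover, $\mathbb EQ_\pm(g)\le g\sigma^2+2+1/g$ and $\mathbb EG\le2\sqrt2\,\sigma$.

**Proof.** For $|t|<1/2$,
$$\log\mathbb Ee^{t(y_i^2-1-\theta_i^2)}=-t-\tfrac12\log(1-2t)+\frac{2t^2\theta_i^2}{1-2t}\le\frac{t^2(1+2\theta_i^2)}{1-2|t|}.$$
Take $t=g/(1+2g)$, so that $t/(1-2t)=g$ and $1/t=2+1/g$. Apply the bound with $\pm t\gamma_i$ in place of $t$. Since $\gamma_i\le1$, the process
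$$\exp\Big(t\Big[\pm(\hat b_k-b_k)-2gb_k-g\sum_{i>k}\gamma_i^2\Big]\Big),\qquad k=D,D-1,\dots,0,$$
is a nonnegative supermartingale starting at 1. Ville's maximal inequality gives the tail bound for $Q_\pm(g)$, and integration gives the bound on its mean. The tail bound for $G$ is the case $\theta=0$. The bound on $\mathbb EG$ follows from Doob's $L^2$ inequality. $\square$

By the definitions of $h$ and $\psi$,
$$h(x)\sigma^2+x\big(2+1/h(x)\big)\le3\psi(x).\tag{8}$$

### Proof of Theorem 1

*Step 1: failure of the confidence bounds.* Let
$$E(x)=\{Q_+(h(x))\le3\psi(x),\ G\le3\psi(x)\}.$$
These events increase with $x$. By Lemma 7 and (8), $\mathbb P(E(x)^c)\le3e^{-x}$.

Let $t^*$ be the largest $i>m_0$ for which $E(x_i)$ fails, and let $t^*=m_0$ if there is none. By (5),
$$\beta_{i-1}\le\big(b_{i-1}-12\psi(x_i)\big)_+\le(b_{i-1}-4G)_+\qquad\text{for }i>t^*.\tag{9}$$

Put $\phi(v)=\min(1,\Lambda^2/v^2)$. This function is nonincreasing and $\int_0^\infty\phi=2\Lambda$. For $i>m_0$,
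$$\mathbb P(t^*\ge i)=\mathbb P(E(x_i)^c)\le3\phi(W_i)^2.$$
Using Cauchy–Schwarz and $\mathbb E\varepsilon_i^4=3$ for the second line, we obtain
$$\begin{aligned}\mathbb EW_{t^*}&\le e\Lambda+3\sum_{i>m_0}(W_i-W_{i-1})\phi(W_i)\le(e+6)\Lambda,\\ \mathbb ES_{t^*}&\le e\Lambda+3\sum_{i>m_0}w_i\phi(V_i)\le(e+6)\Lambda.\end{aligned}\tag{10}$$

*Step 2: decomposition of the loss.* Fix a deterministic $s\ge m_0$ and put $t=\max(s,t^*)$. Averaging over $U$ gives
$$\mathbb E(B_\tau+S_\tau\mid y)=\sum_iw_iu_i\varepsilon_i^2+\sum_iw_if_i\theta_i^2\le B_s+H_s+X_1+X_2,\tag{11}$$
where
$$X_1=\sum_{m_0<i\le s}a_if_i(\gamma_i\theta_i^2-z_i),\qquad X_2=\sum_iw_iu_i(\varepsilon_i^2-1).$$
Lemma 6 holds pathwise, so
$$H_s\le H_t\le cW_s+cW_{t^*}+(c-1)P_t.\tag{12}$$

*Step 3: the term $X_2$.* For any $k<l$ we have, pathwise,
$$\Big|\sum_{k<i\le l}w_iu_i(\varepsilon_i^2-1)\Big|\le2Ga_l.\tag{13}$$
To see this, write
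$$w_iu_i=\gamma_i\int_0^{a_l}\!\!\int_0^1\mathbf 1(a_i>a,\ u_i>u)\,du\,da.$$
By monotonicity, $\{i\in(k,l]:a_i>a,\ u_i>u\}$ is an interval. The sum of $\gamma_i(\varepsilon_i^2-1)$ over any interval is at most $2G$ in absolute value, which gives (13).

Let $T=\min\{k\ge m_0:\beta_k=0\}$, so that $u_i=0$ for $i>T$. We claim that
$$(c-1)P_t+\sum_{i>t}w_iu_i(\varepsilon_i^2-1)\le(c-1)B_s.\tag{14}$$
If $T\le t$, the left side is zero. If $T>t$, summation by parts gives
$$P_t=a_{t+1}\beta_t+\sum_{i=t+2}^T(a_i-a_{i-1})\beta_{i-1},\qquad B_t=a_{t+1}b_t+\sum_{i=t+2}^D(a_i-a_{i-1})b_{i-1}.$$
For $t<i\le T$ we have $\beta_{i-1}>0$, so (9) gives $\beta_{i-1}\le b_{i-1}-4G$. Hence $P_t\le B_t-4Ga_T$. Now (14) follows from (13), $B_t\le B_s$ and $4(c-1)>2$.

Consider the remaining terms of $X_2$. Those with $i\le m_0$ or $s<i\le t$ all have $i\le t^*$, so their sum is at most $S_{t^*}$. Those with $m_0<i\le s$ are covered by (13). Combining this with (11), (12) and (14),
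$$\mathbb E(B_\tau+S_\tau\mid y)\le c(B_s+W_s)+cW_{t^*}+S_{t^*}+(X_1+2Ga_s)\mathbf 1(s>m_0).\tag{15}$$

*Step 4: the term $X_1$.* Let $s>m_0$, and abbreviate
$$h=h(x_s),\qquad\psi=\psi(x_s),\qquad Q_+=Q_+(h),\qquad Q_-=Q_-(h/4).$$
Since $x_s>4$, Lemma 7 and (8) show that $\mathbb EQ_+$, $\mathbb EQ_-$ and $2\mathbb EG$ are each at most $3\psi$.

Put $d_i=a_if_i-a_{i-1}f_{i-1}\ge0$. Summation by parts gives
$$X_1=\sum_{m_0<i\le s}d_i(b_{i-1}-\beta_{i-1})+a_sf_s(\beta_s-b_s).$$
It also gives, together with Lemma 6,
$$\sum_{m_0<i\le s}d_i\le a_s,\qquad\sum_{m_0<i\le s}d_i\beta_{i-1}\le K_s\le cW_s.$$

Let $m_0\le k<s$, and let $j\le k$ attain the minimum in (5). Then
$$(1-h/2)b_k\le(1-h/2)b_j\le\hat b_j+Q_-\le(1+2h)(\beta_k+15\psi)+Q_- .$$
Since $h\le1$, we have $(1-h/2)^{-1}\le1+h$ and $(1+h)(1+2h)\le1+5h\le6$. Therefore
$$b_k-\beta_k\le5h\beta_k+90\psi+2Q_- .$$
Also, $\beta_s\le(\hat b_s)_+/(1+2h)\le b_s+Q_+$. It follows that
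$$X_1\le5chW_s+a_s(90\psi+2Q_-+Q_+).$$
Taking expectations and using $x_s=4\ell_s$,
$$\mathbb E(X_1+2Ga_s)\le8hW_s+102a_s\psi\le16\,h(\ell_s)W_s+408\,a_s\psi(\ell_s).\tag{16}$$

*Step 5: conclusion.* For $m\ge m_0$, take $s=m$ in (15) and apply (10) and (16). For $m<m_0$, take $s=m_0$ and use $c(B_{m_0}+W_{m_0})\le cB_m+ce\Lambda$. Since $(c+1)(e+6)+ce<27$, this proves (3).

For the plain residual, $\sigma^2=D$, $a_m=w_m$ and $W_m\le Dw_m$. Hence $h(\ell_m)W_m\le w_m\sqrt{D\ell_m}$, and (4) follows. $\square$

**Remark 8 (removing the randomisation).** Suppose $\Lambda\ge w_1$, as in all cases of Corollary 2. Then $m_0\ge1$, so the $f_i$ depend only on $y_2,\dots,y_D$. Replace $U$ by the fractional part of $Ny_1$, where $N\ge1$. This variable is independent of $y_2,\dots,y_D$. By Poisson summation its density is at most
$$1+2\sum_{k\ge1}e^{-2\pi^2k^2N^2}\le1+3e^{-2\pi^2N^2}.$$
The loss is $w_1\varepsilon_1^2$ plus a nonnegative function of $(U,y_2,\dots,y_D)$. So the risk increases by at most the factor $1+3e^{-2\pi^2N^2}$, which is below $1+10^{-8}$ already for $N=1$. For the plain residual, the resulting rule is a non-randomised stopping time for exactly the filtration of [1].

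### Proof of Corollary 2

**(a)** Put $\nu=1-2\alpha p\in(0,1]$. Under (PSD), $a_m\asymp\delta^2m^{q-\nu}$ and $V_m\asymp\delta^2m^q$. Hence $W_m\asymp\delta^2m^q$.

Take $M=\sigma^{1/\nu}\ge1$, $\Lambda=w_1M^q$ and $\eta=\epsilon/32$. Then $16h(\ell_m)\le\epsilon/2$. With $x=m/M$ we have $W_m\asymp\Lambda x^q$, and
$$408\,a_m\psi(\ell_m)\le C\eta^{-1}\Lambda\,x^{q-\nu}(1+\log_+x)\le\tfrac\epsilon2W_m+C_\epsilon\Lambda .$$
Now apply (3).

If $i^p\lambda_i$ has a positive limit, then $V_m/a_m$ is asymptotic to a positive multiple of $m^\nu$, so $W_m/V_m\to1$. Thus $W_m\le(1+\epsilon)V_m+C_\epsilon\delta^2$. Adjusting $\epsilon$ gives the last assertion.

**(b)** Apply (4) with $\Lambda=w_1$. Then $\ell_m\le C\log m\le CD$.

**(c)** Apply (4) with $\Lambda=W_M$ and $M=\lceil D^{1/(2q+2)}\rceil$. For $m\le M$ we have $\ell_m=0$. For $m>M$,
$$w_m\big(\sqrt{D\ell_m}+\ell_m\big)\le CV_m\sqrt D\,\frac{1+\log(m/M)}m\le CV_m\frac{\sqrt D}M .$$
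So the factor in front of $r^*+\delta^2$ is $O(1+\sqrt D/M+M^q)=O(D^{q/(2q+2)})$.

Conversely, suppose $\mathcal R(\theta,\tau)\le F\,(r^*(\theta)+\delta^2)$ for all $\theta$, where $F\ge1$. Then $\mathcal R(0,\tau)\le F\delta^2$. Put $m=\lceil(e^{15}qC_A^2F)^{1/q}\rceil$. If $m>D/2$, then $F\gtrsim D^q$.

Otherwise $V_m\ge e^{15}F\delta^2$. Theorem 3 then gives a signal with $r^*\le V_m\lesssim\delta^2m^q$ and risk $\gtrsim\delta^2m^{q-1}\sqrt D$. Hence $F\gtrsim\sqrt D/m\gtrsim\sqrt D\,F^{-1/q}$, that is, $F\gtrsim D^{q/(2q+2)}$.

**(d)** Apply (4) with $\Lambda=w_1$. Here $W_m=V_m\ge w_m$ and $\ell_m\le Cm$ for $m\ge1$. $\square$

## 6. Proofs of the lower bounds

As observed in [1], the law of $\sum_{j\ge i}y_j^2$ depends on $\theta$ only through $b_{i-1}=\sum_{j\ge i}\theta_j^2$. So for every stopping rule,
$$\mathbb P_\theta(\tau<i)\ \text{ depends only on }(\theta_1,\dots,\theta_{i-1},b_{i-1}).\tag{17}$$

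### Proof of Theorem 3

For $\epsilon>0$, Chernoff's bound with $t=1/(2\epsilon V_m)$ gives
$$\mathbb P(S_m\le\epsilon V_m)\le e^{1/2}\prod_{i\le m}(1+2tw_i)^{-1/2}\le e^{1/2}(2tV_m)^{-1/2}=\sqrt{e\epsilon}.$$
Since $\mathbb E_0S_\tau\le\Lambda$, the choice $\epsilon=e^{-2\ell/3}$ yields
$$\mathbb P_0(\tau\ge m)\le\sqrt{e\epsilon}+\frac{\Lambda}{\epsilon V_m}\le3e^{-\ell/3}.$$

Put $n=D-m+1$ and $b=\frac16\max(\sqrt{n\ell},\ell)$. Let $\theta_m=\sqrt b$, with all other coordinates zero.

We use Ingster's mixture argument [11]. Let $\bar{\mathbb P}$ be the mixture over signals whose first $m-1$ coordinates vanish and whose other coordinates are $\pm\sqrt{b/n}$, with independent uniform signs. By (17), $\mathbb P_\theta(\tau\ge m)=\bar{\mathbb P}(\tau\ge m)$. Moreover,
$$\mathbb E_0\Big(\frac{d\bar{\mathbb P}}{d\mathbb P_0}\Big)^2=\cosh(b/n)^n\le\exp\Big(\min\Big(\frac{b^2}{2n},\,b\Big)\Big)\le e^{\ell/6}.$$
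By Cauchy–Schwarz and $\ell\ge15$,
$$\mathbb P_\theta(\tau\ge m)\le(3e^{-\ell/6})^{1/2}\le\tfrac12.$$
Therefore $\mathcal R(\theta,\tau)\ge w_mb/2\ge w_m(\sqrt{n\ell}+\ell)/24$. $\square$

### Proof of Theorem 4

By scaling, take $\delta=1$. In all four cases $V_D\gtrsim Dw_D$. So Doob's inequality gives, uniformly in $\theta$ and $\tau$,
$$\big|\mathcal R(\theta,\tau)-\mathbb E_\theta(B_\tau+V_\tau)\big|\le\mathbb E\max_m|S_m-V_m|\le2\sqrt{2D}\,w_D=o(V_D).\tag{18}$$

For (a)–(c) we adapt the geometric prior of the classical ski rental lower bound. Choose integers $n\ge0$ and $L\ge2$ with $D/2\le n+2L\le D$. Let $\xi$ satisfy $\mathbb P(\xi=j)=L^{-1}(1-1/L)^{j-1}$ for $j\ge1$. Define a random signal as follows.

- Set $\theta_i=1$ for $i\le n$.
- If $\xi\le L$, set $\theta_{n+\xi}=\sqrt L$.
- If $\xi>L$, set $\theta_i=1$ for $n+L<i\le n+2L$.

All other coordinates are zero. Let $\zeta$ be the last nonzero coordinate, and put $\pi_L=\mathbb P(\xi>L)=(1-1/L)^L$.

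Fix $i\le n+2L$. On the event $\{\zeta\ge i\}$, the vector $(\theta_1,\dots,\theta_{i-1},b_{i-1})$ takes a single value. By (17), $\mathbb P_\theta(\tau<i)$ equals a constant $g_i$ on this event. Also, $\mathbb E(\theta_i^2\mid\zeta\ge i)=1$. Averaging over the prior,
$$\mathbb E(B_\tau+V_\tau)\ge\sum_{i\le n+2L}w_i\,\mathbb P(\zeta\ge i)\big(g_i+(1-g_i)\big)=\mathbb EV_\zeta .$$

The oracle can stop at $\zeta$ if $\xi\le L$, and at $n$ if $\xi>L$. Hence
$$\mathbb E\,r^*(\theta)\le\mathbb EV_\zeta-\pi_L(V_{n+L}-V_n).$$
Since $\mathbb EV_\zeta\ge\pi_LV_{n+2L}\gtrsim V_D$, these bounds and (18) give
$$\frac1{c'}\le1-\limsup_{D\to\infty}\Delta_D,\qquad\text{where }\ \Delta_D=\frac{\pi_L(V_{n+L}-V_n)}{\mathbb EV_\zeta}.$$
Note also that $\mathbb E\zeta=n+L(1-\pi_L)+L\pi_L=n+L$.

**(a)** Take $n=0$ and $L=\lfloor D/2\rfloor$. Then $\Delta_D=\pi_L\to1/e$.

**(b)** Take $n=\lceil\epsilon D\rceil$ and $L=\lfloor D/3\rfloor$. Then $V_\zeta\le w_n\zeta$ and $V_{n+L}-V_n=w_nL$. Hence
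$$\Delta_D\ge\frac{\pi_LL}{n+L}\to\frac1{e(1+3\epsilon)}.$$

**(c)** Take $L=\lfloor D/(q+1)\rfloor$ and $n=\lfloor(q-1)L\rfloor$. We have $V_m\sim m^q/q$, and $\xi/L$ converges in law to a standard exponential variable. Using $(1+x/q)^q\le e^x$,
$$\Delta_D\to\frac{e^{-1}\big(1-(1-1/q)^q\big)}{\int_0^1e^{-s}\big(1-\frac{1-s}q\big)^q\,ds+e^{-1}(1+1/q)^q}\ \ge\ \frac{1-1/e}{1+e}\ >\ \frac16 .$$

**(d)** Put $n=\lfloor D/2\rfloor$. Let $\theta$ and $\theta'$ each have a single nonzero entry $\sqrt{n/\rho}$, at coordinates $n$ and $n+1$ respectively. Then $r^*(\theta)\le n/\rho$ and $r^*(\theta')\le n+\rho^2$.

By (17), $g=\mathbb P(\tau<n)$ is the same under both signals. By (18), $\mathcal R(\theta,\tau)\ge(1-g)n-o(D)$. Also, $\mathcal R(\theta',\tau)\ge g\rho n$. Since $\max(g,1-g)\ge1/2$, it follows that $c'\ge\rho/2$. $\square$

### Proof of Proposition 5

Let $\theta=0$ and $k=\lfloor\sqrt D\rfloor$. The event $\{\tau_{\rm DP}>k\}=\{\sum_{i>k}\varepsilon_i^2>\kappa\}$ is independent of $S_k$. By the central limit theorem, its probability is bounded away from zero. This gives the first claim.

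For the second claim, let $\theta_D^2=(1-\epsilon)D$ with $0<\epsilon<1$, and let all other coordinates be zero. Uniformly in $m<D$,
$$\sum_{i>m}y_i^2=(2-\epsilon)D-m+O_{\mathbb P}(\sqrt D).$$
Hence $\tau_{\rm DP}/D\to1-\epsilon$ in probability. The loss divided by $V_D$ therefore tends in probability to $(1-\epsilon)^q+q(1-\epsilon)$, while $r^*(\theta)\le V_D$. Apply Fatou's lemma and let $\epsilon\to0$ to obtain the lower bound $q+1=2p+2$. $\square$

## References

[1] G. Blanchard, M. Hoffmann, M. Reiß. Early stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Statist.* 12 (2018), 3204–3231. arXiv:1710.07278.

[2] G. Blanchard, M. Hoffmann, M. Reiß. Optimal adaptation for early stopping in statistical inverse problems. *SIAM/ASA J. Uncertain. Quantif.* 6 (2018). arXiv:1606.07702.

[3] B. Stankewitz. Smoothed residual stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Statist.* 14 (2020), 3396–3428. arXiv:1909.13702.

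[4] L. Hucker, M. Reiß. Early stopping for conjugate gradients in statistical inverse problems. arXiv:2406.15001.

[5] T. Jahn. A probabilistic oracle inequality and quantification of uncertainty of a modified discrepancy principle for statistical inverse problems. *Electron. Trans. Numer. Anal.* 57 (2022), 35–56.

[6] E. Ziebell, R. Miftachov, B. Stankewitz, L. Hucker. EarlyStopping: implicit regularization for iterative learning procedures in Python. arXiv:2503.16753.

[7] A. Karlin, M. Manasse, L. McGeoch, S. Owicki. Competitive randomized algorithms for nonuniform problems. *Algorithmica* 11 (1994), 542–571.

[8] S. Chawla, E. Gergatsouli, Y. Teng, C. Tzamos, R. Zhang. Pandora's box with correlations: learning and approximation. *FOCS* 2020. arXiv:1911.01632.

[9] Z. Lotker, B. Patt-Shamir, D. Rawitz. Rent, lease or buy: randomized algorithms for multislope ski rental. arXiv:0802.2832.

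[10] B. Laurent, P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28 (2000), 1302–1338.

[11] Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.
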